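\documentclass[12pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{Torsion in the algebraic cobordism of generic flag varieties
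of simple simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a non-zero torsion class of dimension one in the algebraic
cobordism of the generic flag varieties of $\Spin_{13}$ and $\Spin_{14}$.
Hence Yagita's injectivity conjecture fails for simple simply connected groups.
\end{abstract}

\section{Introduction}
This paper deals with the algebraic cobordism of the variety $E/B$, where $E$
is a generic torsor under a split semisimple group $G$ in characteristic $0$
and $B$ is a Borel subgroup. A conjecture of Yagita predicts that
$\Omega(E/B)$ embeds into the cobordism of the split flag variety or,
equivalently, that it has no torsion. We show that this is false for the simple
simply connected groups $\Spin_{13}$ and $\Spin_{14}$. Our torsion class is the
difference of two explicit curves. Each of them splits into four rational
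curves over an algebraic closure.

The basic case of the conjecture is due to Vishik and Yagita, who proved that
the cobordism of the Rost motive of a Pfister form is torsion free
(see \cite{VY07}). This covers $\Gt$ and $\Spin_n$ for $n\le 10$. Yagita stated
the conjecture for the Brown-Peterson cohomology of the generic generalized Rost
motives of \cite{PSZ08}. Petrov, Wohlschlager, and Zolotarev note that it
implies the form given above, and record it as open (see \cite{PWZ26}
Remark~3.2). A related conjecture of Karpenko compares the Chow ring of $E/B$
with its graded Grothendieck ring. It is known to fail for larger spin groups
(see \cite{Ka20} and \cite{PWZ26}), but a failure of that conjecture does not
by itself produce torsion in cobordism. Our method says nothing about $\Spin_n$
for $n\ge 15$.

Section~\ref{notation} collects the facts on cobordism, Rost motives, and spinors
that we use. In section~\ref{products} we prove a K\"unneth formula for a
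generic norm quadric of dimension $3$ and deduce that certain curves are
non-trivial in the second Morava K-theory. In section~\ref{sectorsion} we
construct the torsion class and specialize it to these curves.

The proofs rest on pencils of hyperplane sections with a $\Gm$-action, on the
theorem of Vishik and Yagita, and on the description of $14$-dimensional forms
by means of spinors, which is due to Rost \cite{Ro99}. The idea behind
section~\ref{products} is that the Morava motive of a norm quadric has an
invertible summand which depends additively on the symbol. We take this idea
from Sechin and Semenov \cite{SS21} and from Lavrenov and Sechin \cite{LS25},
and we prove the part of it that we need.

\section{Notation}\label{notation}
\begin{ntt}\label{cob}
All fields have characteristic $0$. For a variety $X$ we write $\bar X$ for its
base change to an algebraically closed field. A class on $\bar X$ is
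\emph{rational} if it comes from $X$.

We denote by $\Omega$ the algebraic cobordism of Levine and Morel. Lower
indices refer to dimension and upper indices to codimension. The following
facts can be found in \cite{LM07}. The cobordism of a field is the Lazard ring
$\LL$, and $\LL_1=\zz\cdot[\pl^1]$. One has
$\Omega\otimes_\LL\zz=\CH$. In particular, $\Omega_0=\CH_0$, and the kernel of
$\Omega_1\to\CH_1$ is $[\pl^1]\cdot\Omega_0$. The theory $\Omega$ is homotopy
invariant, satisfies the projective bundle theorem, and has a right exact
localization sequence. The cobordism of the generic fiber of a morphism is the
colimit over the non-empty open subsets of the base.

Projectors and isomorphisms of Chow motives lift to cobordism motives
(see \cite{VY07} \S~2). A correspondence $u$ on $X\times Y$ acts by the rule
$u_*(z)=\pr_{2*}(u\cdot\pr_1^*z)$.
\end{ntt}

\begin{ntt}[Specialization]\label{spec}
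Let $\mathcal X\to T$ be a smooth projective morphism to a smooth irreducible
variety. If a class in $\Omega(\mathcal X)$ vanishes on the generic fiber, then
it vanishes on every fiber.

Indeed, every non-generic point of $T$ lies, locally, on a smooth divisor. So by
induction it is enough to treat the generic point of a smooth divisor. After
shrinking $T$, the divisor is principal and the class has the form $i_*(z)$,
where $i$ is the embedding of its preimage. The normal bundle of $i$ is trivial,
so $i^*i_*(z)=0$.

Together with homotopy invariance and localization this shows that a purely
transcendental extension of the base field does not change the cobordism of a
smooth projective variety.
\end{ntt}

\begin{ntt}[Morava K-theory]\label{morava}
The second Morava K-theory at the prime $2$ is defined by a graded homomorphism
$\LL\to\ff[v_2^{\pm1}]$, where $v_2$ has dimension $3$ and is the image of an
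element of $\LL_3$. We set $v_2=1$ and put
$$\K(X)=\Omega(X)\otimes_\LL\ff.$$
This theory inherits pull-backs, push-forwards, and localization from $\Omega$.
For projective $X$ we denote by $\la z\ra\in\ff$ the push-forward of
$z\in\K(X)$ to the point.

The groups $\LL_1$ and $\LL_2$ map to $0$ in $\ff$. Half of the additive
characteristic number $s_3$ identifies $\LL_3/\LL_1\LL_2$ with $\zz$. Therefore
the map $\LL_3\to\ff$ equals $s_3/2$ modulo $2$.
\end{ntt}

\begin{ntt}\label{quadric}
Let $Q$ be a smooth quadric of dimension $3$. The $\LL$-module $\Omega(\bar Q)$
has the basis $1$, $h$, $l_1$, $l_0$, given by $\bar Q$, a hyperplane section, a
line, and a point. Since $s_3(Q)=\deg(5h^3-(2h)^3)=-6$, in $\K(\bar Q)$ we have
$\la1\ra=\la l_0\ra=1$. We put
$$e=1+l_0\in\K(\bar Q).$$
Then $\la e\cdot e\ra=\la e\cdot l_0\ra=1$.
\end{ntt}

\begin{ntt}[Rost motive]\label{rost}
Let $Q$ be a \emph{norm quadric}, i.e., the quadric of a $5$-dimensional subform
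of an anisotropic $3$-fold Pfister form. By \cite{Ro98} there is a projector in
$\CH^3(Q\times Q)$ which equals $1\times l_0+l_0\times1$ over an algebraic
closure. We lift it to a projector $\rho\in\Omega^3(Q\times Q)$.

The theorem of Vishik and Yagita (see \cite{VY07} Theorem~3.5 and
Proposition~4.4) states that $\rho_*\Omega(Q)$ embeds into $\Omega(\bar Q)$, and
that its image is
$$\LL\cdot e^0\oplus I\cdot l_0,\qquad I=(2,[\pl^1])\subset\LL.$$
Here $e^0$, $l_0$ is a basis of $\rho_*\Omega(\bar Q)$ and $e^0$ has
dimension $3$.
\end{ntt}

\begin{ntt}[Generic torsors]\label{generic}
Let $G\subset\GL_N$ be a split semisimple group over a field $k$. The
\emph{generic torsor} is the generic fiber $E$ of $\GL_N\to\GL_N/G$. For a
second embedding $G\subset\GL_M$, the function field of
$(\GL_N\times\GL_M)/G$ is purely transcendental over the base fields of both
generic torsors, and the two torsors are isomorphic over it. By \ref{spec} the
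choice of the embedding is therefore irrelevant for us.
\end{ntt}

\begin{ntt}[Spinors]\label{spinors}
Let $V$ be the vector representation of the split group $\Spin_{14}$, and let $S$
be a half-spin representation. The center $\mu_4$ acts on $S$ by scalars and on
$V$ through its quotient $\mu_2$. We regard $\Spin_{13}$ as the stabilizer of a
vector on which the quadratic form takes the value $1$.

The group $\Spin_{14}$ has a dense orbit $O\subset\pl(S)$. The stabilizer of a
geometric point of $O$ has identity component $\Gt\times\Gt$. As a module over
this subgroup, $V$ is the orthogonal sum of the $7$-dimensional irreducible
representations of the two factors (see \cite{SK77}, \cite{Ro99}, and
\cite{Ga09} \S~21).

Let $W$ be the $7$-dimensional representation of $\Gt$, viewed as the space of
pure octonions. For an isotropic line $x\subset W$ the subspace
$\iota(x)=\{w\in W\mid xw=0\}$ is totally isotropic of dimension $3$. It is the
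only $3$-dimensional subspace preserved by the stabilizer of $x$, since a Borel
subgroup of $\Gt$ preserves only one subspace of each dimension. So the morphism
$\iota$ depends only on the subgroup $\Gt\subset\GL(W)$.
\end{ntt}

\section{Products of norm quadrics}\label{products}
The first two lemmas are close in spirit to Totaro's K\"unneth formula for the
Chow groups of linear varieties \cite{To14}.

\begin{dfn}
Let $L/k_0$ be a finitely generated purely transcendental extension. A smooth
projective variety $Y$ over $L$ has the \emph{K\"unneth property over $k_0$} if
for every smooth projective variety $U$ over $k_0$ the external product
$$\Omega(U)\otimes_\LL\Omega(Y)\to\Omega(U_L\times Y)$$
is an isomorphism.
\end{dfn}

By \ref{spec} the variety $\Spec L$ has this property. If the motive of $Y$ is a
sum of shifted motives of varieties with this property, then $Y$ has it too.

\begin{lem}\label{pencil}
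Let $\varphi$ be a non-degenerate quadratic form of dimension at least $2$ over
$L$. If its quadric $Y$ has the K\"unneth property over $k_0$, then so does the
quadric $Y'$ of the form $\varphi\perp\la-t\ra$ over $L(t)$.
\end{lem}
\begin{proof}
Consider the isotropic quadric $Y^+=\{\varphi(x)=yz\}$ and its pencil of
hyperplane sections $y=tz$. The base locus of the pencil is $Y$, and its generic
member is $Y'$. Let $M\to\pl^1$ be the blow-up of $Y^+$ along $Y$.

The motive of $Y^+$ is a sum of two Tate motives and a shift of the motive of
$Y$ (see \cite{Ro98}). The blow-up adds one more shift of the motive of $Y$.
Hence $M$ has the K\"unneth property.

Let $D\subset M$ be the union of the fibers over $0$ and $\infty$, and put
$M^\circ=M\setminus D$. Each of these two fibers is a cone over $Y$, i.e., the
union of a rational point and a line bundle over $Y$. By localization and
homotopy invariance the map
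$\Omega(U)\otimes_\LL\Omega(D)\to\Omega(U_L\times D)$ is surjective. Comparing
the localization sequences for $D\subset M$ and for
$U_L\times D\subset U_L\times M$ we get
$$\Omega(U)\otimes_\LL\Omega(M^\circ)\simeq\Omega(U_L\times M^\circ).$$

It remains to show that the surjection
$\Omega(U_L\times M^\circ)\to\Omega(U_{L(t)}\times Y')$ is injective for all $U$,
including $U=\Spec k_0$. Its kernel is generated by the push-forwards from
$U_L\times M_s$, where $M_s$ is the fiber over a closed point $s\in\Gm$.

The group $\Gm$ acts on $M^\circ$ by
$(x:y:z)\mapsto(x:\lambda y:\lambda^{-1}z)$, and this action covers
$t\mapsto\lambda^2t$. The action map $\Gm\times M_s\to M^\circ$ is a base change
of the finite map $\Gm\times s\to\Gm$, so it is finite. The embedding of $M_s$
factors as
$$M_s=\{1\}\times M_s\to\Gm\times M_s\to M^\circ.$$
The class of the point $1$ in $\Omega(\Gm)$ is zero. Hence the push-forward
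along the first arrow is zero, also after taking the product with $U_L$.
\end{proof}

\begin{ntt}\label{setup}
For the rest of this section we fix an algebraically closed field $\bar k$ and
work over the field of rational functions
$$F_0=\bar k(a_1,b_1,c_1,a_2,b_2,c_2).$$
For $i=1,2$ let $\tau_i=\la1,a_i\ra\otimes\la1,b_i\ra\otimes\la1,c_i\ra$. This
Pfister form is anisotropic. We write $\tau_i=\la1\ra\perp\tau_i'$. Denote by
$$Z_i\subset C_i\subset Q_i$$
the quadrics of the forms
$\la b_i,a_ib_i\ra\subset\la a_i,b_i,a_ib_i\ra\subset\la1,a_i,b_i,a_ib_i,c_i\ra$.
Thus $Z_i=\Spec F_0(\sqrt{a_i})$, the curve $C_i$ is a conic, and $Q_i$ is a norm
quadric. Let $\rho_i$ be the projector of \ref{rost} on $Q_i$. We put
$$y_i=\rho_{i*}[Z_i],\qquad t_i=\rho_{i*}[C_i]$$
and use the same letters for the images of these classes in $\K(Q_i)$.
\end{ntt}

\begin{lem}\label{indep}
The classes $y_1\times t_2$, $t_1\times y_2$, and $y_1\times y_2$ are linearly
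independent in $\K(Q_1\times Q_2)$.
\end{lem}
\begin{proof}
We first check that $Q_2$ has the K\"unneth property over
$k_0=\bar k(a_1,b_1,c_1)$. The quadric of $\la1,a_2\ra$ over $k_0(a_2)$ is the
spectrum of a purely transcendental extension of $k_0$, so it has this property.
By Lemma~\ref{pencil} the same is true for the conic $C$ of $\la1,a_2,b_2\ra$
over $k_0(a_2,b_2)$. The quadric of $\la1,a_2,b_2,a_2b_2\ra$ is $C\times C$,
which is a projective bundle over $C$. A second application of
Lemma~\ref{pencil} gives the claim. Since $Q_1$ is defined over $k_0$, we obtain
by \ref{spec} that
$$\K(Q_1\times Q_2)=\K(Q_1)\otimes_{\ff}\K(Q_2).$$

It remains to see that $y_i$ and $t_i$ are linearly independent in $\K(Q_i)$. We
omit the index. Under the embedding of \ref{rost} the class $y$ goes to $2l_0$.
The class $t$ has dimension $1$, so it goes to $\lambda l_0$, where
$\lambda\in\LL_1$ is the push-forward of $t$ to the point. Over an algebraic
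closure we have $\pr_{1*}(\rho)=1+\lambda_1h+\lambda_2l_1+\lambda_3l_0$ with
$\lambda_j\in\LL_j$. The element $\lambda$ is the push-forward of
$[C_i]\cdot\pr_{1*}(\rho)$, so
$$\lambda=[\pl^1]+2\lambda_1.$$

The sequence $2$, $[\pl^1]$ is regular in $\LL$, and both of its terms map to
$0$ in $\ff$. Hence $2$ and $\lambda$ form a basis of $I\otimes_\LL\ff$. By
\ref{rost} this space is a direct summand of $\K(Q)$.
\end{proof}

\begin{lem}\label{cycles}
The following holds.
\begin{enumerate}
\item The correspondence $p_i=\rho_i+1\times1\in\K(Q_i\times Q_i)$ equals
$e\times e$ over an algebraic closure. Moreover, $p_{i*}[Z_i]=p_{i*}(y_i)=y_i$
and $p_{i*}[C_i]=p_{i*}(t_i)=t_i$.
\item If $\tau_1$ and $\tau_2$ are isometric over an extension $F/F_0$, then
$e\times e\in\K(\bar Q_1\times\bar Q_2)$ is rational over $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a class in $\Omega^3$ of a product of two split $3$-dimensional
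quadrics whose image in the Chow group is $m(1\times l_0)+m'(l_0\times1)$ with
$m$ and $m'$ odd. Since $\LL_1$ and $\LL_2$ map to $0$ in $\ff$, its image in $\K$
has the form
\begin{equation}\label{shape}
1\times l_0+l_0\times1+n(l_0\times l_0),\qquad n\in\ff.
\end{equation}

1. Over an algebraic closure $\rho_i$ has the form \eqref{shape}. It fixes $l_0$
and sends $1$ to $1+(1+n)l_0$. Being idempotent, it must have $n=1$. This gives
the first assertion. Further, $p_{i*}(z)=\rho_{i*}(z)+\la z\ra\cdot1$. The four
classes $[Z_i]$, $y_i$, $[C_i]$, $t_i$ satisfy $\la z\ra=0$, since each of them
is a zero-cycle of degree $2$ or has dimension $1$.

2. Over $F$ each of the two quadrics is isotropic over the function field of the
other one. Take the closures of the graphs of the resulting rational maps and
compose them with the Rost projectors. We get rational cycles
$1\times l_0+m(l_0\times1)$ and $m'(1\times l_0)+l_0\times1$. One of these two
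cycles or their sum has both coefficients odd. Lifting it to cobordism we find a
rational class of the form \eqref{shape}. If $n=1$, we add $1\times1$ and get
$e\times e$. If $n=0$, then both projections of this class are equal to $e$. So
$e$ is rational on both quadrics, and $e\times e$ is rational again.
\end{proof}

The next theorem is our tool for detecting cobordism classes. Note that the
morphisms in it are arbitrary.

\begin{thm}\label{detect}
Let $X$ be a projective homogeneous variety over $F_0$ such that $\tau_1$ and
$\tau_2$ are isometric over $F_0(X)$. Then for any morphisms
$$f_1\colon Z_1\times C_2\to X,\quad f_2\colon C_1\times Z_2\to X,\quad
g\colon\pl^1\times Z_1\times Z_2\to X$$
the class $[f_1]+[f_2]-[g]\in\Omega_1(X)$ has a non-zero image in $\K(X)$.
\end{thm}
\begin{proof}
Put $Y=Q_1\times Q_2$ and $\varepsilon=e\times e\in\K(\bar Y)$. Regard
$p=p_1\times p_2$ as a correspondence from $Y$ to $Y$. The operator $p_*$
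commutes with field extensions and with transfers.

Call an extension $F/F_0$ \emph{splitting} if both $\tau_i$ are hyperbolic over
it. For such $F$ we have $\K(Y_F)=\K(\bar Y)$, and
$p_*(z)=\la z\cdot\varepsilon\ra\varepsilon$ by Lemma~\ref{cycles}(1). By
\ref{quadric} it follows that for any $F$-point $x$ of $Y$
\begin{equation}\label{split}
p_*\K(Y_F)=\ff\cdot\varepsilon,\qquad p_*[x]=p_*^2[x]=\varepsilon.
\end{equation}

By Lemma~\ref{cycles}(2) the class $\varepsilon$ is rational over $F_0(X)$. By
localization we can extend a preimage of $\varepsilon$ to a class
$u\in\K(X\times Y)$. Over an algebraically closed field any two rational points
of $X$ have the same class in $\Omega_0=\CH_0$. Comparing with the generic point
we see that
\begin{equation}\label{fiber}
u_*[x]=\varepsilon\quad\text{for every splitting $F$ and every $x\in X(F)$.}
\end{equation}
We are going to apply $p_*u_*\colon\K(X)\to\K(Y)$ to the three given classes.

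Let $A=Z_1\times C_2$, and let $j\colon A\to Y$ be the embedding. The residue
fields of all points of $A$ are splitting. Consider the class
$$w=(f_1\times\id)^*(u)-(j\times\id)^*(p)\in\K(A\times Y).$$
By \eqref{split} and \eqref{fiber} it vanishes over the generic point of $A$.
Hence it is a sum of push-forwards of classes $w_x\in\K(Y_{F_0(x)})$, where $x$
runs over finitely many closed points of $A$. Projecting to $Y$ we get
$$u_*[f_1]=p_*[A]+\sum_x\tr_{F_0(x)/F_0}(w_x).$$
Now apply $p_*$. By \eqref{split} there are $n_x\in\ff$ such that
$$p_*u_*[f_1]=p_*^2[A]+\sum_xn_x\,p_*^2[x],$$
where $[x]$ is the class of the closed point $x$ on $Y$. The curve $A$ is an
anisotropic conic over $F_0(\sqrt{a_1})$. So $\CH_0(A)$ is generated by the point
$Z_1\times Z_2$, and every $[x]$ is a multiple of $[Z_1]\times[Z_2]$.
Lemma~\ref{cycles}(1) now gives
$$p_*u_*[f_1]\in y_1\times t_2+\ff\cdot(y_1\times y_2).$$
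In the same way
$$p_*u_*[f_2]\in t_1\times y_2+\ff\cdot(y_1\times y_2).$$

Finally, $[g]$ is a transfer from the splitting field
$F_0(\sqrt{a_1},\sqrt{a_2})$, which is the residue field of the point
$Z_1\times Z_2$. By \eqref{split} the class $p_*u_*[g]$ is a multiple of
$p_*^2[Z_1\times Z_2]=y_1\times y_2$. Altogether,
$$p_*u_*([f_1]+[f_2]-[g])\in y_1\times t_2+t_1\times y_2+\ff\cdot(y_1\times y_2).$$
This class is non-zero by Lemma~\ref{indep}.
\end{proof}

\section{Torsion}\label{sectorsion}
Let $k$ be any field of characteristic $0$ and let $G$ be the split group
$\Spin_{13}$ or $\Spin_{14}$ over $k$. We fix embeddings
$G\subset\Spin_{14}\subset\GL_N$ and denote by $E$ the generic $G$-torsor over
$F=k(\GL_N/G)$. Let $X$ be the twist by $E$ of one component of the variety of
$7$-dimensional totally isotropic subspaces of $V$. For $G=\Spin_{13}$ this is
also the variety of maximal totally isotropic subspaces of the corresponding
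$13$-dimensional form.

This section is devoted to our main result.

\begin{thm}\label{main}
Let $Y$ be one of the varieties $X$ and $E/B$. There is a class
$\kappa\in\Omega_1(Y)$ such that
\begin{enumerate}
\item $\kappa$ vanishes in $\Omega(\bar Y)$, and $4\kappa=0$;
\item $\kappa$ has a non-zero image in $\K(Y)$.
\end{enumerate}
In particular, the map $\res\colon\Omega(E/B)\to\Omega(\overline{E/B})$ is not
injective.
\end{thm}

\begin{ntt}\label{family}
We shall construct $\kappa$ in a family. Put $T_1=(\GL_N\times O)/G$, where $O$
is the orbit from \ref{spinors}. Twisting by the $G$-torsor
$\GL_N\times O\to T_1$ we get a quadratic bundle $\mathcal V$ of rank $14$ on
$T_1$ and a component $\mathcal X\to T_1$ of its Grassmannian of maximal totally
isotropic subspaces.

A geometric point of $O$ determines an unordered pair of $7$-dimensional
subspaces of $V$, each equipped with a morphism $\iota$. These data depend only
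on the stabilizer of the point. So they are $G$-equivariant and defined over $k$,
and they descend to $T_1$. We obtain an \'etale double cover $T_1'\to T_1$ with
involution $\sigma$, an orthogonal decomposition
$$\mathcal V_{T_1'}=\mathcal W\perp\sigma^*\mathcal W$$
with $\mathcal W$ of rank $7$, and a morphism $\iota$ which assigns to an
isotropic line of $\mathcal W$ a totally isotropic subspace of dimension $3$.

Let $T\to T_1$ be the Weil restriction along $T_1'\to T_1$ of the variety of
flags $\mathcal W_2\subset\mathcal W_3\subset\mathcal W$ of non-degenerate
subspaces of dimensions $2$ and $3$. We pull everything back to $T$, keep the
notation, and write $T'\to T$ for the double cover.

The variety $T$ is smooth and irreducible. The generic fiber of
$T_1\to\GL_N/G$ is open in the projective space of the twist of $S$. The generic
fiber of $T\to T_1$ is a Weil restriction of a rational variety. Hence $k(T)/F$
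is purely transcendental. The generic fiber of $\mathcal X\to T$ is $X_{k(T)}$.
\end{ntt}

\begin{lem}\label{point}
In the notation of \ref{setup}, there is a point $s\in T(F_0)$ over which $T'$
splits, such that the two fibers of the flag
$\mathcal W_2\subset\mathcal W_3\subset\mathcal W$ are
$$a_1\la b_i,a_ib_i\ra\subset a_1\la a_i,b_i,a_ib_i\ra\subset a_1\tau_i',
\qquad i=1,2.$$
\end{lem}
\begin{proof}
Fix a point of $O(\bar k)$. Its stabilizer in $\Spin_{14}$ receives a
homomorphism from $\Gt\times\Gt\times\mu_4$. Consider the torsor under the latter
group given by the octonion algebras with norm forms $\tau_1$, $\tau_2$ and by
the class of $a_1$ in $\mathrm H^1(F_0,\mu_4)$. Let $E_0$ be the induced
$\Spin_{14}$-torsor. The twist of $O$ by $E_0$ has an $F_0$-point, and by
\ref{spinors} the twist of $V$ decomposes at this point as
$a_1\tau_1'\perp a_1\tau_2'$.

This form represents $a_1^2$, so $E_0$ reduces to $\Spin_{13}$. Thus in both
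cases $E_0$ is induced by a $G$-torsor. By Hilbert's Theorem~90 every $G$-torsor
over $F_0$ is a fiber of $\GL_N\to\GL_N/G$. This gives an $F_0$-point of $T_1$,
and the indicated flags lift it to $T$.
\end{proof}

\begin{ntt}\label{curves}
Next we define the two curves. Let $Z\subset C$ be the quadrics of
$\mathcal W_2\subset\mathcal W_3$ over $T'$. A totally isotropic subspace of
dimension $6$ lies in a unique member of $\mathcal X$. Applying this to
$\iota(x)\oplus\iota(x')$ we get a morphism
$$C\times_{T'}\sigma^*C\to\mathcal X.$$
It is invariant under the exchange of the two factors, so it descends to the Weil
restriction $R_{T'/T}(C)$. Put
$$A=Z\times_{T'}\sigma^*C,\qquad N=R_{T'/T}(Z).$$
We obtain morphisms $f\colon A\to\mathcal X$ and $N\to\mathcal X$ over $T$. The
scheme $N$ is finite \'etale of degree $4$ over $T$. The scheme $A$ is smooth and
projective over $T$, and each of its geometric fibers consists of four rational
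curves.

These four curves have the same degree. Indeed, along each of them one summand of
$\Lambda=\iota(x)\oplus\iota(x')$ is constant. The other one is the restriction
to a plane conic of a fixed $\Gt$-equivariant bundle on the $5$-dimensional
quadric. The quotient of the tautological bundle by $\Lambda$ is an isotropic line
in $\Lambda^\perp/\Lambda$. Since $\Lambda^\perp/\Lambda$ is an orthogonal sum of
two self-dual line bundles, this line has degree $0$. Recall that $\CH_1$ of the
split variety is infinite cyclic and is generated by the class of a line. So each
of the four curves has the class of $m$ lines for one and the same $m>0$.

The morphism $N\to\mathcal X$ is given by a totally isotropic bundle of rank $7$
on $N$. We replace $T$ by a neighborhood of the image of $s$ over which this
bundle has a subbundle of rank $5$. The members of $\mathcal X$ containing the
subbundle form a family of lines over $N$ with a section. After shrinking $T$
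once more, this family is $\pl^1\times N$. Composing with a map $\pl^1\to\pl^1$
of degree $m$ we get a morphism $g\colon\pl^1\times N\to\mathcal X$. We define
$$\kappa_T=[f]-[g]\in\Omega(\mathcal X).$$
\end{ntt}

\begin{lem}\label{geom}
The class $\kappa_T$ vanishes on the geometric fibers of $\mathcal X\to T$.
\end{lem}
\begin{proof}
On a geometric fiber both $f$ and $g$ consist of four maps from $\pl^1$ of degree
$m$. So the restriction of $\kappa_T$ is zero in $\CH_1$. By \ref{cob} it equals
$n[\pl^1]\cdot[pt]$ for some $n\in\zz$. Its push-forward to the point is
$4[\pl^1]-4[\pl^1]=0$, whence $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with $Y=X$. By \ref{spec} and \ref{family} we have
$\Omega(X)=\Omega(X_{k(T)})$. Let $\kappa\in\Omega_1(X)$ be the restriction of
$\kappa_T$ to the generic fiber. It vanishes in $\Omega(\bar X)$ by
Lemma~\ref{geom}.

The generic fiber of $N$ is the spectrum of an \'etale algebra of degree $4$. Over
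each field factor of this algebra the quadratic form is hyperbolic. There $X$ is
cellular, its cobordism embeds into $\Omega(\bar X)$, and so $\kappa$ vanishes.
Taking the transfer we get $4\kappa=0$.

Consider now the fiber $X_s$ over the point $s$ of Lemma~\ref{point}. The form
$\tau_1'\perp\tau_2'$ is hyperbolic over $F_0(X_s)$. Since $-1$ is a square in
$F_0$, the forms $\tau_1$ and $\tau_2$ are isometric over this field. The fibers of
$A$ and $N$ are
$$A_s=(Z_1\times C_2)\sqcup(C_1\times Z_2),\qquad N_s=Z_1\times Z_2.$$
By Theorem~\ref{detect} the restriction of $\kappa_T$ to $X_s$ is non-zero in
$\K(X_s)$. The argument of \ref{spec} uses only localization and the triviality
of a normal bundle, so it applies to $\K$ as well. Therefore $\kappa$ is non-zero
in $\K(X)$.

The projection $\pi\colon E/B\to X$ is the bundle of complete flags of a
vector bundle, so it is a tower of projective bundles. Hence there is a class
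$\eta\in\Omega^{\dim E/B-\dim X}(E/B)$ with $\pi_*(\eta)=1$. The class
$\eta\cdot\pi^*(\kappa)$ has dimension $1$ and satisfies~(1). Its push-forward
equals $\kappa$, so it satisfies~(2) too.
\end{proof}

\begin{rem}
The second Morava K-theory is obtained from the Brown-Peterson cohomology at $2$
by a change of coefficients. So $\kappa$ is a non-zero torsion element in the
Brown-Peterson cohomology of $E/B$. At the prime $2$ the motive of $E/B$ is a sum
of shifts of the generic generalized Rost motive of $G$ (see \cite{PSZ08}). Thus
the conjecture fails for this motive, i.e., also in the form in which Yagita
stated it.
\end{rem}

\begin{rem}
The image of $\kappa$ in $\CH_1(Y)$ is not divisible by $2$. Otherwise we would
have $\kappa\in2\Omega_1(Y)+[\pl^1]\cdot\Omega_0(Y)$, and $\kappa$ would vanish in
$\K(Y)$. On the other hand, $\kappa$ vanishes in the Grothendieck group of $Y$,
because this group embeds into that of $\bar Y$ (see \cite{Pa94}). So the
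difference of our two curves is a non-zero torsion $1$-cycle in the kernel of the
map from $\CH(Y)$ to the graded Grothendieck ring.
\end{rem}

\end{document}
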